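\documentclass[conference,a4paper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\bcap}{\mathsf{cap}}

\begin{document}

\title{A Short Proof of a Bound on the Zero-Error List-Decoding Capacity of the $q/(q-1)$ Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit zero-error list-decoding for the $q/(q-1)$ channel, which
replaces each transmitted symbol by any one of the other $q-1$ symbols
of its alphabet. Write $n(m,q,\ell)$ for the least length of a code with
$m$ code-words that can be decoded on this channel with lists of size
$\ell$. Bhandari and Radhakrishnan (2018) proved that
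$n(m,q,\epsilon q\ln q)=\Omega(\exp(q^{1-6\epsilon}/8)\log_2 m)$ for
$\epsilon<1/6$, in answer to a conjecture of Chakraborty \emph{et al.}
(2006).

We prove this theorem by a single greedy induction that uses only
counting, linearity of expectation and Bernoulli's inequality. The
argument also gives a better bound: if $0<\epsilon<\beta<1/2$, then
$n(m,q,\epsilon q\ln q)\geq\exp(q^{1-2\beta})\log_2 m$ for all large $q$
and all $m\geq q^2$.
\end{abstract}

\section{Introduction}

The $q/(q-1)$ channel has alphabet $[q]=\{1,\ldots,q\}$ at both ends, and
its only guarantee is that the symbol received differs from the symbol
sent. Accordingly, an input word and an output word are called
\emph{compatible} if they differ in every coordinate. Any $q-1$ input
words have a common compatible output, so a decoder that never errs must
be allowed to return a list of candidates. We are interested in how the
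achievable rate depends on the size of this list.

\begin{definition}[Code, Capacity]
A set $C\subseteq[q]^n$ is an \emph{$\ell$-list-decoding code} if no word
of $[q]^n$ is compatible with more than $\ell$ members of $C$. The least
length $n$ of such a code with $|C|=m$ is denoted by $n(m,q,\ell)$. The
\emph{list-of-$\ell$ capacity} is the best rate achievable by large codes:
\[
\bcap(q,\ell)=\limsup_{m\to\infty}\frac{\log_2(m/\ell)}{n(m,q,\ell)}.
\]
\end{definition}

The study of this quantity goes back to Elias~\cite{E88}. When
$\ell=q-1$, the codes correspond to families of perfect hash functions,
and the bound of Fredman and Koml\'os~\cite{FK84} gives
$\bcap(q,q-1)=\exp(-\Omega(q))$; see~\cite{GR} and~\cite{LS} for more
recent upper and lower bounds in this case. The work of
K\"orner~\cite{K86} gives exponential decay for $\ell=q$ as well.
Chakraborty, Radhakrishnan, Raghunathan and Sasatte~\cite{CRRS} extended
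it to lists of size about $1.58q$. They conjectured that the decay is
exponential whenever $\ell=O(q)$, and faster than polynomial whenever
$\ell=o(q\log q)$. Bhandari and Radhakrishnan settled the conjecture in a
paper whose main result is the following.

\begin{theorem}[\cite{BR18}]\label{thm:BR}
Let $0<\epsilon<1/6$. If $q$ is large and $m$ is large enough, then
\[
n(m,q,\epsilon q\ln q)\geq\Omega\bigl(\exp(q^{1-6\epsilon}/8)\log_2 m\bigr).
\]
Hence $\bcap(q,\epsilon q\ln q)=\exp(-\Omega(q^{1-6\epsilon}))$.
\end{theorem}

They remark that a finer analysis replaces $6\epsilon$ by $4\epsilon$, and
the journal version~\cite{BR22} states the bound with $5\epsilon$. We
give a short and self-contained proof of the following stronger statement.

\begin{theorem}[\textbf{Result}]\label{thm:main}
Let $0<\epsilon<\beta<1/2$. For all large $q$ and all $m\geq q^2$,
\[
n(m,q,\epsilon q\ln q)\geq\exp(q^{1-2\beta})\log_2 m.
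\]
Hence $\bcap(q,\epsilon q\ln q)\leq\exp(-q^{1-2\beta})$.
\end{theorem}

Theorem~\ref{thm:BR} follows by taking $\beta=3\epsilon$. Our argument
also recovers both parts of the conjecture in~\cite{CRRS}.

\begin{corollary}\label{cor:conj}
The following hold for all large $q$ and all $m\geq q^2$.
\emph{(i)} For each constant $c>0$ there is a constant $\delta>0$ with
$n(m,q,cq)\geq\exp(\delta q)\log_2 m$.
\emph{(ii)} If $\ell(q)=o(q\log q)$, then
$n(m,q,\ell(q))\geq q^{\omega(1)}\log_2 m$.
\end{corollary}

\subsection{Overview of our approach}

As in~\cite{BR18}, we regard a code as an $m\times n$ matrix whose rows
are the code-words. For a column $h$ and a set of rows $R$, let $h(R)$ be
the set of symbols that these rows have in column $h$. If $h(R)\neq[q]$
for every $h$, then a choice of one absent symbol per column is an output
word compatible with all of $R$. Our task, therefore, is to find such a
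set $R$ with $|R|>\ell$ in any matrix that has too few columns.

The coupon collector problem suggests where to look. In a given column,
$\ell$ random rows are expected to miss about $qe^{-\ell/q}$ symbols or
more, and they are very unlikely to cover the alphabet. But the number
of columns grows with $m$, so some columns will be unlucky and must be
protected. The method of~\cite{CRRS,BR18}, which descends
from~\cite{FK84}, builds $R$ in phases. After each phase it fixes one
symbol in every unlucky column, and discards all rows that do not carry
these symbols.

Discarding rows changes the frequencies of the symbols in the other
columns, and the change depends on the rows already chosen. The symbols
that $R$ has missed so far might become the most frequent ones. This is
the main difficulty in~\cite{BR18}. It is overcome there by maintaining a
large ensemble of candidates for $R$ that is a sampler for all $0$-$1$
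weight functions on the alphabet. The analysis combines McDiarmid's
inequality, a composition lemma for samplers, a coupon collector bound
for changing distributions and a schedule of phase lengths.

\subsubsection*{\textbf{What is new?}}
We never discard rows, and so this difficulty does not arise. We build
$R$ in $k$ rounds, adding $b$ rows in each. A column is \emph{dangerous}
when its stock of absent symbols has fallen to $3k$. There will be so few
dangerous columns that \emph{almost all} rows can be partitioned into
blocks of size $b$, each block being constant in every dangerous column.
We add one block to $R$, and form a new partition in the next round.

Whichever block we add, a dangerous column loses at most one absent
symbol, and it can afford this in each of the $k$ rounds. Moreover, since
the blocks cover almost all rows, a random row of a random block is
almost uniform over the original matrix. Thus the original frequencies
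control the expected loss in every column and in every round. A greedy
choice of the block then keeps the number of dangerous columns small.

Guiding greedy choices by a potential function is the standard method of
Erd\H{o}s and Selfridge~\cite{ES73}. Giving a constraint special
treatment while it still has some slack is familiar from Beck's work on
the local lemma~\cite{B91}. Our contribution is the use of a fresh
partition into blocks in place of a shrinking set of rows.

\section{Proof of the Result}

The whole argument is contained in the following lemma, after which it
only remains to choose $b$ and $k$. The constant $\alpha$ absorbs three
small losses, and may be thought of as close to $1$.

\begin{lemma}[Block Lemma]\label{lem:block}
Let $\alpha>1$ and $\eta=1-1/\alpha$. Let $q$, $b$ and $k$ be positive
integers, put $d=\eta k/b$, and suppose that
\begin{equation}\label{eq:hyp}
d\geq1\quad\text{and}\quad 9k\leq\eta q\exp(-\alpha^3kb/q).
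\end{equation}
If $m\geq q^2$ and $n\leq\frac12\,3^d\log_q m$, then every $m\times n$
matrix over $[q]$ has a set $R$ of $kb$ rows such that $h(R)\neq[q]$ for
every column $h$.
\end{lemma}

\begin{proof}
Put $\mu_i=\eta q\exp(-\alpha^3ib/q)$. By~\eqref{eq:hyp}, we have
$b\leq k\leq\eta q/9$, and $\mu_i\geq9k$ for $0\leq i\leq k$.

Call a symbol \emph{rare} in column $h$ if it occurs there in at most
$\alpha m/q$ of the $m$ rows. At most $q/\alpha$ symbols fail this test,
so each column has at least $\eta q$ rare symbols. Let $u_h(R)$ be the
number of rare symbols of column $h$ that are absent from $h(R)$. For
$i=0,1,\ldots,k$, we construct a set $R_i$ of $ib$ rows such that
\begin{align}
u_h(R_i)&\geq2k-i\quad\text{for every column }h,\label{eq:safe}\\
\sum_h u_h(R_i)^{-d}&\leq n\mu_i^{-d}.\label{eq:pot}
\end{align}
By~\eqref{eq:safe}, the set $R=R_k$ then proves the lemma. Both
conditions hold for $R_0=\emptyset$, since
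$u_h(\emptyset)\geq\eta q=\mu_0\geq9k$. Suppose that $R_i$ has been
constructed for some $i<k$, and write $u_h$ for $u_h(R_i)$.

\smallskip
\emph{Forming the blocks.}
Call $h$ \emph{dangerous} if $u_h\leq3k$. Each dangerous column
contributes at least $(3k)^{-d}$ to the sum in~\eqref{eq:pot}, so the
number of dangerous columns is at most
\[
n(3k/\mu_i)^d\leq n3^{-d}\leq\tfrac12\log_q m.
\]
Group the rows outside $R_i$ according to their entries in the dangerous
columns; there are at most $\sqrt m$ groups. Cut each group into disjoint
\emph{blocks} of $b$ rows, leaving fewer than $b$ rows over. The number
of rows that lie in no block, including those of $R_i$, is at most
\[
ib+b\sqrt m\leq2b\sqrt m\leq\eta m,
\]
because $i\leq q\leq\sqrt m$ and $2b\leq\eta q\leq\eta\sqrt m$. So there
are at least $m/(\alpha b)$ blocks. We will take $R_{i+1}=R_i\cup B$ for
one of the blocks $B$. Let $D_h=u_h-u_h(R_i\cup B)$ be the resulting loss
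in column $h$, and note that $0\leq D_h\leq b$.

\smallskip
\emph{Every block preserves~\eqref{eq:safe}.}
If $h$ is dangerous, then all rows of $B$ have the same symbol in column
$h$, so $D_h\leq1$. If $h$ is not dangerous, then
$u_h-D_h>3k-b\geq2k$.

\smallskip
\emph{Some block preserves~\eqref{eq:pot}.}
Choose $B$ uniformly among the blocks. In column $h$, a rare symbol
occurs in at most $\alpha m/q$ blocks, so it belongs to $h(B)$ with
probability at most $\alpha^2b/q$. Thus $x_h=dD_h/u_h$ satisfies
\[
\E[x_h]\leq\alpha^2db/q.
\]
Also, $u_h\geq k$ by~\eqref{eq:safe}, so $0\leq x_h\leq db/k=\eta$. Since
$d\geq1$, Bernoulli's inequality gives $(1-D_h/u_h)^d\geq1-x_h$, and
therefore
\[
(u_h-D_h)^{-d}\leq\frac{u_h^{-d}}{1-x_h}\leq u_h^{-d}(1+\alpha x_h),
\]
where the last step uses $1-x_h\geq1/\alpha$. Taking expectations and
summing over the columns, we get
\begin{align*}
\E\Bigl[\sum_h u_h(R_i\cup B)^{-d}\Bigr]
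&\leq(1+\alpha^3db/q)\sum_h u_h^{-d}\\
&\leq\exp(\alpha^3db/q)\,n\mu_i^{-d}=n\mu_{i+1}^{-d}.
\end{align*}
Any block for which the sum is at most its expectation completes the
induction step.
\end{proof}

To apply the lemma to a list size $\ell$, we choose $\alpha$ and $b$, and
set $k=\lfloor\ell/b\rfloor+1$, so that $\ell<kb\leq\ell+b$. The $kb$
rows found by the lemma are compatible with a common output word, which
an $\ell$-list-decoding code does not allow. Hence,
whenever~\eqref{eq:hyp} holds,
\begin{equation}\label{eq:bound}
n(m,q,\ell)>\frac{3^d}{2\log_2q}\,\log_2m\qquad\text{for all }m\geq q^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\epsilon q\ln q$. Fix $\alpha>1$ with $\alpha^3\epsilon<\beta$,
and take $b=\lceil q^\beta\rceil$. As $q\to\infty$,
\begin{gather*}
k\sim\epsilon q^{1-\beta}\ln q,\qquad
d\sim\eta\epsilon q^{1-2\beta}\ln q,\\
\eta q\exp(-\alpha^3kb/q)\sim\eta q^{1-\alpha^3\epsilon}.
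\end{gather*}
Since $\alpha^3\epsilon<\beta<1/2$, for all large $q$
condition~\eqref{eq:hyp} holds and
$3^d/(2\log_2q)\geq\exp(q^{1-2\beta})$. The bound on $n(m,q,\ell)$ now
follows from~\eqref{eq:bound}, and the bound on the capacity follows by
letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For (i), let $\ell=cq$, $\alpha=2$ and $b=\lceil20ce^{8c}\rceil$. Then
$d\geq cq/(2b^2)$ and $9k\leq0.45e^{-8c}q+9$, whereas
$\eta q\exp(-\alpha^3kb/q)\sim0.5e^{-8c}q$. So~\eqref{eq:hyp} holds for
large $q$, and~\eqref{eq:bound} gives the claim with $\delta=c/(2b^2)$.
For (ii), apply Theorem~\ref{thm:main} with $\epsilon=1/8$ and
$\beta=1/4$, and note that $n(m,q,\ell)$ is non-increasing in $\ell$.
\end{proof}

Condition~\eqref{eq:hyp} and $kb>\ell$ together force
$\sqrt\ell\leq k\leq qe^{-\ell/q}$. The Block Lemma therefore gives no
information about lists of size $\epsilon q\ln q$ with
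$1/2\leq\epsilon<1$.

\end{document}
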